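\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{hypotheses}{Hypotheses}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Kur}{Kur}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rk}{rk}

\title[Deformations and moduli on a fixed manifold]{Deformations and moduli of structures on a fixed manifold: universality theorem and application to the sasakian case}
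\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which singularities occur in the local moduli spaces of the geometric structures carried by a single compact manifold. We prove that every singularity defined over $\Q$ is, up to a smooth factor, the Kuranishi space of a deformation of $\PP^5\times\PP^9$, and also that of a deformation of the Calabi--Eckmann manifold $\Sp^{11}\times\Sp^{11}$. Thus Murphy's law holds inside one deformation class. The method then shows that all these singularities appear in the local moduli problem for sasakian structures on $\PP^5\times\Sp^{11}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a compact smooth manifold and a class of geometric structures on it. The first task of deformation theory is to attach to each structure a space which parametrizes the nearby ones. This was done by Kuranishi for complex structures \cite{Ku}, and by Girbau, Haefliger and Sundararaman for transversely holomorphic foliations \cite{GHS}. Meersseman and Nicolau gave a general existence theorem and applied it to sasakian structures \cite{MN}. Existence being granted, one would like to know what these spaces look like, and which of them occur on the given manifold.\smallskip

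If the manifold is allowed to change, an answer is provided by Vakil's \emph{Murphy's law} \cite{Va}: up to a smooth factor, every singularity defined over $\Q$ is the Kuranishi space of a surface of general type. The surface has to change with the singularity, because surfaces of general type with given Chern numbers form a bounded family. The same obstacle is met in any class of polarized manifolds with fixed Hilbert polynomial. Likewise, in the examples of Catanese and Wajnryb of moduli spaces with many components \cite{CW}, the smooth manifold depends on the number of components.\smallskip

On a fixed manifold, and even more in a fixed deformation class, the classical examples point in the opposite direction. The projective space has no other deformation than itself \cite{Siu}, and the irreducible compact hermitian symmetric spaces are rigid under K\"ahler deformations \cite{HM}. The K\"ahler deformations of $\PP^1\times\PP^m$ are projective bundles over $\PP^1$ \cite{Br}, hence are unobstructed. The small deformations of Calabi--Eckmann manifolds are described explicitly by means of vector fields \cite{LN}. Over projective spaces of higher dimension, the trivial bundle is known to have non-trivial deformations in the large, see \cite{Ba,St}. But to our knowledge no compact manifold was known whose complex structures realize all singularities.\smallskip

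In this article we show that this happens for some of the simplest manifolds, without even leaving the deformation class of their standard structure. Let $n\geq5$. We prove that every singularity over $\Q$ is, up to a smooth factor,
\begin{itemize}
\item the Kuranishi space of a projective manifold deformation equivalent to $\PP^n\times\PP^m$, for each given $m\geq 2n-1$ (Theorem \ref{projective});
\item the Kuranishi space of a complex manifold deformation equivalent to the Calabi--Eckmann manifold $\Sp^{2n+1}\times\Sp^{2m+1}$, for each given $m\geq n$ (Theorem \ref{CE});
\item the versal space of the Reeb flow of a sasakian structure on $\PP^n\times\Sp^{2m+1}$, for each given $m\geq n$, all the flows of the versal family being sasakian (Theorem \ref{sasaki}).
\end{itemize}
Non-reduced structures are taken into account throughout. In the first case no other singularity occurs, so we obtain the complete list. In the language of \cite{Me}, a single connected component of the Teichm\"uller stack of a product of two spheres contains every singularity over $\Q$.\smallskip

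Let us describe the strategy. The three results come from one statement on vector bundles, Theorem \ref{bundles}: every singularity is the deformation space of a bundle on $\PP^n$ which has a prescribed rank and is a deformation of the trivial bundle. Vakil already obtained all singularities from stable sheaves of rank one on $\PP^5$, with Chern classes depending on the singularity. We have to make the sheaf locally free of fixed rank, to kill its Chern classes, and to connect it to the trivial bundle.\smallskip

The first point is achieved by taking syzygies in high degree. This device goes back to Horrocks \cite{Ho}, and comparisons of deformation spaces through it are familiar in the theory of space curves \cite{MDP}. The other two points need a new argument. If $F$ is a quotient of a trivial bundle with kernel $K$, then the trivial bundle degenerates to $F\oplus K$. The deformation space of this sum is of no direct use, since the two summands interact. We therefore move them independently. We push $F$ to a point with the prescribed singularity, and $K$ to a smooth point of its deformation space. We arrange that they then come from two \emph{disjoint} surfaces of $\PP^n$, and we show that this suppresses all first order interaction. This is the content of section \ref{existence}. In section \ref{rigidify} we get rid of the automorphisms of the bundles, and sections \ref{examples} and \ref{sasakian} contain the geometric applications.\smallskip

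We do not claim that the bounds on $n$ and $m$ are optimal, and the cases $2\leq n\leq4$ remain open. In the sasakian theorem the manifold is fixed, but the deformation class is not.

\section{Existence of bundles with prescribed local moduli space}
\label{existence}

\subsection{Global setting}
\label{setting}

Throughout, $n\geq5$ and $\PP=\PP^n$. Points of schemes are complex points, and sheaves on $\PP$ are coherent. A bundle is \emph{split} if it is a direct sum of line bundles. We write $\Theta_X$ for the tangent sheaf of a complex manifold $X$, and $\Kur(X)$ for its Kuranishi space when $X$ is compact.

\begin{definition}
Two germs of complex spaces, not necessarily reduced, have the same \emph{type} if they become isomorphic after multiplying each of them by a smooth germ. A \emph{singularity over $\Q$} is the germ $(Z,z)$, at a point $z\in Z(\C)$, of the complex space associated with an affine scheme $Z$ of finite type over $\Q$.
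\end{definition}

This includes all algebraic germs defined over a number field.

We denote by $\Def(\cdot)$ the functor of deformations, over Artinian local $\C$-algebras, of a compact complex manifold, of a holomorphic map between such manifolds, or of a sheaf on $\PP$. These functors have hulls in the sense of \cite{Sch}, and the hull of $\Def(X)$ is the completed local ring of $\Kur(X)$. Given two functors or germs $D$ and $D'$, we write $D\approx D'$ if their hulls, or completed local rings, become isomorphic after adding formal variables. By Artin's approximation theorem \cite{Ar}, for two germs this means that they have the same type. We use two standard facts \cite{Sch,Se}.
\begin{itemize}
\item If there is a smooth morphism $D\to D'$, then $D\approx D'$.
\item A morphism which is onto on tangent spaces and injective on compatible obstruction spaces is smooth. We call this the \emph{smoothness criterion}.
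\end{itemize}

\emph{Deformation equivalence} of compact complex manifolds is the equivalence relation generated by being fibers of a proper holomorphic submersion over a connected base. For vector bundles on $\PP$, we write $\sim$ for the equivalence relation generated by being members of an algebraic family of bundles over a connected base of finite type. By passing to chains of curves, the bases may be assumed smooth. The following lemma is classical.

\begin{lemma}
\label{general}
Let $V$, $V'$ and $V''$ be vector bundles on $\PP$.
\begin{enumerate}
\item If $V$ is an extension of $V''$ by $V'$, then $V\sim V'\oplus V''$.
\item Assume that $|\rk V-\rk V'|\geq n$ and that a subspace of $\Hom(V,V')$ generates $V^*\otimes V'$. Then a general element of this subspace has maximal rank at every point.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), multiply the extension class by $s\in\C$. For (2), the matrices which are not of maximal rank have codimension $|\rk V-\rk V'|+1>n$.
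\end{proof}

\subsection{Syzygies}

Consider an exact sequence of sheaves on $\PP$
\begin{equation}
\label{syz}
0\longrightarrow K\longrightarrow P\longrightarrow G\longrightarrow0
\end{equation}
in which $P$ is a split bundle.

\begin{hypotheses}\hfill
\begin{description}
\item[(H1)] $\Ext^i(P,G)=0$ for $i>0$.
\item[(H2)] $\Ext^i(G,P)=0$ for $i<n$.
\item[(H3)] $\Hom(P,K)=0$.
\end{description}
\end{hypotheses}

\begin{remark}
\label{serre}
By Serre duality, $\Ext^i(G,\OO(-a))$ is dual to $H^{n-i}(G(a-n-1))$. So (H1) and (H2) hold as soon as the degrees of the summands of $P$ are negative enough, and the bound can be taken uniform when $G$ varies in a flat family of finite type. If $P=\OO(-a)^k$, then (H3) says that the $k$ sections of $G(a)$ defining \eqref{syz} are linearly independent.
\end{remark}

Since $\Ext^i(P,P)=0$ for $0<i<n$, hypothesis (H2) implies
\begin{equation}
\label{KP}
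\Ext^i(K,P)=0\qquad\text{for }1\leq i\leq n-2.
\end{equation}

\begin{proposition}
\label{sametype}
Assume {\rm(H1)} and {\rm(H2)}. Then $\Def(K)\approx\Def(G)$.
\end{proposition}

\begin{proof}
Let $D$ be the local Quot functor, whose $A$-points are the flat quotients $P_A\to G_A$ of $P_A=P\otimes A$ lifting \eqref{syz}. The kernel $K_A$ is flat, so $D$ maps both to $\Def(G)$ and to $\Def(K)$. We show that these two maps are smooth. Fix such a quotient, and a small extension $A'\to A$ with kernel $J$.

Given a flat lifting $G_{A'}$ of $G_A$, the obstruction to lifting the map $P_A\to G_A$ lies in $\Ext^1(P,G)\otimes J$, which is zero. The lifted map is onto by Nakayama's lemma.

Given a flat lifting $K_{A'}$ of $K_A$, the obstruction to lifting the map $K_A\to P_A$ lies in $\Ext^1(K,P)\otimes J$, which is zero by \eqref{KP}. The lifted map is a map of flat sheaves which is injective on the closed fiber. Hence it is injective with flat cokernel.
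\end{proof}

We now compare two such sequences.

\begin{definition}
An ordered pair of sheaves $(G_1,G_2)$ is \emph{separated} if $\Hom(G_1,G_2)=0$ and $\Ext^2(G_2,G_1)=0$.
\end{definition}

Two sheaves with disjoint supports form a separated pair. Syzygies have full support, but they remain separated.

\begin{proposition}
\label{separated}
Let $0\to K_j\to P\to G_j\to0$, for $j=1,2$, be two sequences with the same $P$, both satisfying {\rm(H1), (H2)} and {\rm(H3)}. Assume that $(G_1,G_2)$ is separated. Then
\begin{enumerate}
\item the pair $(K_1,K_2)$ is separated;
\item we have $\Def(G_1\oplus K_2)\approx\Def(G_1)\times\Def(G_2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply $\Hom(G_1,-)$ to the second sequence. By (H2),
\[
\Ext^1(G_1,K_2)\simeq\Hom(G_1,G_2)=0.
\]
Apply $\Hom(-,G_1)$ to the second sequence. By (H1),
\[
\Ext^1(K_2,G_1)\simeq\Ext^2(G_2,G_1)=0.
\]
So the direct sum morphism $\Def(G_1)\times\Def(K_2)\to\Def(G_1\oplus K_2)$ is bijective on tangent spaces. On obstruction spaces it is the inclusion of the diagonal blocks in $\Ext^2(G_1\oplus K_2,G_1\oplus K_2)$. It is therefore smooth, and (2) follows from Proposition \ref{sametype}.

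Next, apply $\Hom(-,K_2)$ to the first sequence. By (H3), the group $\Hom(K_1,K_2)$ embeds in $\Ext^1(G_1,K_2)=0$. Finally, apply $\Hom(K_2,-)$ to the first sequence. By \eqref{KP} for $i=1,2$, we get $\Ext^2(K_2,K_1)\simeq\Ext^1(K_2,G_1)=0$. This proves (1).
\end{proof}

\subsection{Pairs of disjoint surfaces}

Our source of singularities is the following case of Vakil's theorem. It is statement M2a of \cite[Theorem 1.1]{Va}; the regularity of the surfaces is proved in \cite[\S4]{Va}.

\begin{theorem}[Vakil]
\label{vakil}
Let $C$ be a scheme of finite type over $\Q$ and $o$ a rational point of $C$. There exists a smooth complex projective surface $S$, with very ample canonical bundle $\omega_S$ and with $H^1(S,\OO_S)=0$, such that $\Def(S)\approx(C,o)$.
\end{theorem}

\begin{proposition}
\label{surfaces}
Let $Z$ be an affine scheme of finite type over $\Q$. There exists a smooth surface $S_0\subset\PP$ with the following property. For each $z\in Z(\C)$, every neighborhood of $[S_0]$ in the Hilbert scheme contains two disjoint smooth surfaces $S_1$ and $S_2$ such that
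\[
\Def(\OO_{S_1})\approx(Z,z)\qquad\text{and}\qquad\Def(\OO_{S_2})\text{ is smooth}.
\]
\end{proposition}

\begin{proof}
Take a projective closure of $Z$ and add to it a disjoint reduced rational point. Let $C$ be the affine cone over the resulting scheme, with vertex $o$. Every neighborhood of $o$ in $C(\C)$ contains a smooth point and a point of type $(Z,z)$.

Let $S_0$ be given by Theorem \ref{vakil} for $(C,o)$. Since $n\geq5$, we can embed it in $\PP$ by $n+1$ general sections of $\omega_{S_0}^{2}$. The morphism from the local Hilbert functor to $\Def(S_0)$ is smooth. Indeed, on an embedded infinitesimal deformation, $\OO(1)$ is isomorphic to the square of the relative canonical bundle, because $H^1(\OO_{S_0})=0$. So it extends to any abstract lifting of the deformation, and its sections extend because $H^1(\omega_{S_0}^2)=0$.

Thus the analytic germ of the Hilbert scheme at $[S_0]$ has the type of $(C,o)$. Arbitrarily close to $[S_0]$ we then find a point $[S_1]$ of type $(Z,z)$ and a smooth point $[S_2]$. As $n>4$, a general projective transformation moves $S_2$ off $S_1$, and it can be taken close to the identity. So we may assume that $S_1$ and $S_2$ are disjoint.

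By semicontinuity, $H^1(\OO_{S_j})=0$. This is the group $\Ext^1(\OO_\PP,\OO_{S_j})$. As in the proof of Proposition \ref{sametype}, its vanishing implies that the local Hilbert functor at $[S_j]$ is smooth over $\Def(\OO_{S_j})$.
\end{proof}

\subsection{Deformations of the trivial bundle}

We can now put these pieces together.

\begin{theorem}
\label{bundles}
Let $n\geq5$ and $r\geq2n$. For every singularity $(Z,z)$ over $\Q$, there exists a vector bundle $E$ of rank $r$ on $\PP^n$ such that
\[
E\sim\OO^r\qquad\text{and}\qquad\Def(E)\approx(Z,z).
\]
\end{theorem}

\begin{proof}
Let $S_0$ be given by Proposition \ref{surfaces}. Let $H$ be a connected Zariski open neighborhood of $0=[S_0]$ in the Hilbert scheme, parametrizing smooth surfaces $S_t$. We shall shrink $H$ finitely many times, keeping it connected.

Starting from $G^0_t=\OO_{S_t}$, we construct flat families of sheaves $(G^j_t)_{t\in H}$, for $0\leq j\leq n$, and families of exact sequences
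\begin{equation}
\label{tower}
0\longrightarrow G^{j+1}_t\longrightarrow\OO(-a_j)^{k_j}\longrightarrow G^j_t\longrightarrow0
\end{equation}
which satisfy (H1), (H2) and (H3) for all $t\in H$. Given $(G^j_t)$, take $a_j$ so large that all the $G^j_t(a_j)$ are globally generated and Remark \ref{serre} applies. Choose $k_j$ linearly independent sections generating $G^j_0(a_j)$. By cohomology and base change they extend to a neighborhood of $0$, on which they remain independent and generating. The kernels form a flat family.

We are free to choose the $k_j$, and we do so as follows. For $j<n-2$, take a basis of the space of sections. The sheaf $\OO_{S_t}$ has local projective dimension $n-2$, so $G^{n-2}_t$ is a vector bundle, say of rank $\rho$. By Lemma \ref{general}, for $a_{n-2}$ large we may take $k_{n-2}=\rho+n$ general sections. Then
\[
F_t:=G^{n-1}_t
\]
is a bundle of rank $n$. Since $r\geq2n$, the same lemma allows us to take $k_{n-1}=r$. Writing $K_t=G^n_t$ and $a=a_{n-1}$, the last sequence is
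\begin{equation}
\label{last}
0\longrightarrow K_t\longrightarrow\OO(-a)^r\longrightarrow F_t\longrightarrow0.
\end{equation}

Now choose $t_1,t_2\in H$ corresponding to surfaces $S_1$ and $S_2$ as in Proposition \ref{surfaces}, and set
\[
E=(F_{t_1}\oplus K_{t_2})(a).
\]
The pair $(\OO_{S_1},\OO_{S_2})$ is separated. Applying Proposition \ref{separated}(1) along \eqref{tower}, we see that $(F_{t_1},F_{t_2})$ is separated. By Propositions \ref{separated}(2) and \ref{sametype},
\[
\Def(E)\approx\Def(F_{t_1})\times\Def(F_{t_2})\approx\Def(\OO_{S_1})\times\Def(\OO_{S_2})\approx(Z,z).
\]
Finally, the family $(F_t\oplus K_{t'})(a)$ over the connected base $H\times H$ gives $E\sim(F_0\oplus K_0)(a)$. By \eqref{last} and Lemma \ref{general}, this last bundle is equivalent to $\OO^r$.
\end{proof}

\begin{remark}
\label{jump}
The bundle $E_0=(F_0\oplus K_0)(a)$ depends on $Z$ but not on $z$. It is the special member of a one-parameter family whose other members are all trivial, and $E$ can be taken arbitrarily close to it.
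\end{remark}

\section{Bundles without infinitesimal automorphisms}
\label{rigidify}

The bundles of Theorem \ref{bundles} are decomposable. On a circle bundle or an elliptic bundle over their projectivization, infinitesimal automorphisms would create new deformations. We remove them by taking one more syzygy.

\subsection{Derivations}

A \emph{derivation} of a vector bundle $G$ on $\PP$ is a $\C$-linear map of sheaves $D:G\to G$ such that
\[
D(fs)=\xi(f)s+fDs
\]
for some global vector field $\xi$, called its symbol. Derivations form a vector space $\Der(G)$, and those with zero symbol are the endomorphisms. A split bundle has derivations with any given symbol, since vector fields on $\PP$ lift to linear vector fields on $\C^{n+1}$.

\begin{lemma}
\label{killed}
Let $E$ be a vector bundle on $\PP$ and $N$ a positive integer. For $c$ large, a general $N$-dimensional subspace of $H^0(E(c))$ contains no non-zero section killed by a non-zero derivation of $E(c)$.
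\end{lemma}

\begin{proof}
Fix $c_0$ such that $E(c_0)$ is globally generated, and set $e=c-c_0$. We claim that a derivation $D\neq0$ of $E(c)$ has rank at least $e$ on $H^0(E(c))$.

If the symbol of $D$ is zero, then $D$ is an endomorphism of $E$, and some $\sigma\in H^0(E(c_0))$ has $D\sigma\neq0$. Then $D$ is injective on the space of sections $u\sigma$, with $u\in H^0(\OO(e))$.

If the symbol $\xi$ is not zero, choose any non-zero $\sigma\in H^0(E(c_0))$, and linear forms $x_0,x_1$ with $\xi(x_1/x_0)\neq0$. Consider the sections $u\sigma$, where $u$ is a form of degree $e$ in $x_0,x_1$. If $D$ kills $u\sigma$ and $u'\sigma$, with $u\neq0$, then $\xi(u'/u)=0$ by the Leibniz rule. As $u'/u$ is a rational function of $x_1/x_0$, it is constant. So $D$ has a kernel of dimension at most one in this space of dimension $e+1$. The claim is proved.

The dimension of $\Der(E(c))$ is at most $d=\dim\End(E)+h^0(\Theta_\PP)$, which does not depend on $c$. Hence the sections killed by some non-zero derivation form a closed cone of codimension at least $e-d$. When $e-d\geq N$, a general subspace of dimension $N$ meets this cone only at $0$.
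\end{proof}

\subsection{The construction}

\begin{theorem}
\label{simple}
Let $n\geq5$, $N\geq n+1$ and $r=N+n$. For every singularity $(Z,z)$ over $\Q$, there exists a vector bundle $W$ of rank $N$ on $\PP^n$ such that
\begin{enumerate}
\item $\Def(W)\approx(Z,z)$;
\item $W^*$ is ample;
\item $\Der(W)=\C\cdot\mathrm{id}$;
\item for some $c>0$, we have $W\sim W_0$, where $W_0$ is the kernel of a surjection $\OO^N\oplus\OO(-c)^r\to\OO(c)^r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E$ be the bundle of rank $r$ given by Theorem \ref{bundles}. For $c$ large, set
\[
G=E(c),\qquad P=\OO^N\oplus\OO(-c)^r.
\]
Then $G$ is globally generated, and (H1) and (H2) hold.

Choose a general map $\OO^N\to G$. By Lemma \ref{general} it is injective at every point, so its cokernel $G'$ is a globally generated bundle of rank $n$. The image $\Lambda\subset H^0(G)$ of $H^0(\OO^N)$ has the property stated in Lemma \ref{killed}. Then choose a general map $\OO(-c)^r\to G$. Since $H^0(G(c))$ maps onto $H^0(G'(c))$, this gives $r$ general sections of $G'(c)$. They generate $G'(c)$ because $r\geq2n$, and they are independent because $h^0(G'(c))>c\geq r$ for $c$ large. We obtain a surjection $P\to G$. Its kernel $W$ has rank $N$, and
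\[
W\simeq\ker\bigl(\OO(-c)^r\to G'\bigr).
\]

Proposition \ref{sametype} gives (1). The bundle $W^*$ is a quotient of $\OO(c)^r$, which gives (2). Moreover $H^0(W(c))=0$, so $H^0(W)=0$ and (H3) holds.

Let us prove (3). Let $D$ be a derivation of $W$, and $D_P$ a derivation of $P$ with the same symbol. The difference $D-D_P|_W$ is an $\OO$-linear map from $W$ to $P$. It extends to $P$, because $\Ext^1(G,P)=0$. So $D$ extends to a derivation $\tilde D$ of $P$, which induces a derivation $\bar D$ of $G$. As $\tilde D$ acts on $H^0(P)=H^0(\OO^N)$, the derivation $\bar D$ preserves $\Lambda$. Let $\lambda$ be one of its eigenvalues on $\Lambda$. The derivation $\bar D-\lambda$ kills a non-zero element of $\Lambda$, so it is zero. In particular its symbol is zero, and $\tilde D-\lambda$ is an $\OO$-linear map from $P$ to $W$. By (H3) it vanishes. Hence $D=\lambda$.

It remains to prove (4). The bundle $E$ is joined to $\OO^r$ by finitely many families $(E_b)_{b\in B}$ over smooth connected bases. We may assume $c$ so large that, in all of them, $E_b(c)$ and $E_b(2c)$ are globally generated and have no higher cohomology. The spaces $\Hom(P,E_b(c))$ then form a vector bundle over $B$. The surjections form a Zariski open subset of it, which meets every fiber by Lemma \ref{general}, and which is therefore connected. Their kernels form a family of bundles, and (4) follows.
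\end{proof}

\section{Two classical examples}
\label{examples}

\subsection{Products of projective spaces}

We denote by $\PP(V)$ the bundle of lines of a vector bundle $V$ on $\PP$.

\begin{lemma}
\label{proj}
Let $Y=\PP(V)$. Then $\Def(Y)\approx\Def(V)$, and $H^0(Y,\Theta_Y)\simeq\Der(V)/\C$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the sheaf of local derivations of $V$. It is an extension of $\Theta_\PP$ by $V^*\otimes V$. The direct image of $\Theta_Y$ on $\PP$ is $\mathcal A/\OO_\PP$, and the higher direct images vanish. Since $\OO_\PP$ has no higher cohomology, we get the second assertion, as well as $H^q(\Theta_Y)\simeq H^q(\mathcal A)$ for $q>0$. Since $H^1(\Theta_\PP)=0$, the map $H^q(V^*\otimes V)\to H^q(\Theta_Y)$ is onto for $q=1$ and injective for $q=2$. So projectivization is a smooth morphism from $\Def(V)$ to $\Def(Y)$.
\end{proof}

\begin{theorem}
\label{projective}
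Let $n\geq5$ and $m\geq2n-1$. For a germ of complex space, the following conditions are equivalent.
\begin{enumerate}
\item It has the type of a singularity over $\Q$.
\item It has the type of the Kuranishi space of a projective manifold deformation equivalent to $\PP^n\times\PP^m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $E$ be given by Theorem \ref{bundles} with $r=m+1$. Then $\PP(E)$ is deformation equivalent to $\PP(\OO^r)=\PP^n\times\PP^m$, and its Kuranishi space has the required type by Lemma \ref{proj}.

Conversely, let $Y$ be a manifold as in (2). It is K\"ahler with $b_2=2$, so $H^2(\OO_Y)=0$. Embed it by a line bundle $L$ with $H^1(L)=0$. Both $L$ and its sections extend along every infinitesimal deformation of $Y$. So the local Hilbert functor is smooth over $\Def(Y)$, and the Hilbert scheme is locally of finite type over $\Q$.
\end{proof}

By Remark \ref{jump}, the manifolds we construct are arbitrarily small deformations of smooth degenerations of $\PP^n\times\PP^m$.

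\begin{remark}
The polarization cannot be fixed in Theorem \ref{projective}. By Matsusaka's theorem, $h^1(\Theta)$ is bounded on polarized manifolds with given Hilbert polynomial. On the other hand, a Kuranishi space of the type of $\Q[x_1,\dots,x_k]/(x_1,\dots,x_k)^2$ forces $h^1(\Theta)\geq k$.
\end{remark}

\subsection{Calabi--Eckmann manifolds}

Let $V=V_1\oplus V_2$ be a vector bundle of rank $N$ on $\PP$, where $V_2$ may be zero. Let $\lambda_1,\lambda_2$ belong to the upper half-plane. The group $\C$ acts on
\[
U=\{(x,v)\mid x\in\C^{n+1}\setminus\{0\},\ v\in V_{[x]}\setminus\{0\}\}
\]
by
\[
s\cdot(x,v_1,v_2)=(e^sx,e^{\lambda_1s}v_1,e^{\lambda_2s}v_2).
\]
Choose hermitian metrics on $V_1$ and $V_2$. Every orbit meets the compact submanifold $\{|x|=|v|=1\}$ exactly once, and transversally. Indeed, the first equation determines $\operatorname{Re}s$, and then $|v|$ decreases from $\infty$ to $0$, with negative derivative, as a function of $\operatorname{Im}s$. So the action is free and proper, and the quotient is a compact complex manifold. These manifolds form holomorphic families as the $\lambda_j$ and the bundles vary.

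We denote by $X(V)$ the quotient for $\lambda_1=\lambda_2=\sqrt{-1}$. It does not depend on the decomposition of $V$. It is a principal bundle over $\PP(V)$ whose fiber is an elliptic curve, namely the quotient of $(\C^*)^2$ by the subgroup $\{(e^s,e^{\sqrt{-1}s})\}$. When $V$ is trivial, $X(V)$ is the Calabi--Eckmann manifold $\Sp^{2n+1}\times\Sp^{2N-1}$ of \cite{CE}.

\begin{lemma}
\label{twist}
The deformation class of $X(V)$ does not change if $V$ is replaced with a bundle $V'\sim V$, nor if a direct summand of $V$ is tensored by a line bundle.
\end{lemma}

\begin{proof}
The first assertion is clear. For the second one, the map $v_2\mapsto v_2\otimes x$ identifies the pull-backs of $V_2$ and $V_2(-1)$ to $\C^{n+1}\setminus\{0\}$. Under this identification, the action with weights $(\lambda_1,\lambda_2)$ for $V_1\oplus V_2(-1)$ becomes the action with weights $(\lambda_1,\lambda_2-1)$ for $V_1\oplus V_2$. We conclude by moving $\lambda_2$ in the upper half-plane.
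\end{proof}

Thus the Chern classes of $V$ are not invariants of the deformation class of $X(V)$. This is what allows the following cancellation.

\begin{proposition}
\label{cancel}
Let $P$ and $Q$ be split bundles such that $P^*\otimes Q$ is globally generated and $N=\rk P-\rk Q\geq n+1$. If $V$ is the kernel of a surjection $P\to Q$, then $X(V)$ is deformation equivalent to $X(\OO^N)$.
\end{proposition}

\begin{proof}
The surjections form a non-empty Zariski open subset of $\Hom(P,Q)$. So the deformation class of $X(V)$ depends only on $P$ and $Q$. We argue by induction on $\rk Q$. If $Q=0$, then $V$ is split and Lemma \ref{twist} applies.

Otherwise, write $P=P'\oplus L$ and $Q=Q'\oplus M$, where $L$ and $M$ are line bundles. Let $V'$ be the kernel of a surjection $\phi:P'\to Q'$. It has rank $N$, and the restrictions of the elements of $\Hom(P',M)$ generate $V'^*\otimes M$. By Lemma \ref{general}, some $\psi:P'\to M$ is onto on $V'$. Let $V''$ be the kernel of $\psi|_{V'}$, so that $V'\sim V''\oplus M$.

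The map $P\to Q$ equal to $(\phi,\psi)$ on $P'$ and to zero on $L$ is onto, with kernel $V''\oplus L$. By Lemma \ref{twist}, the manifolds
\[
X(V),\quad X(V''\oplus L),\quad X(V''\oplus M),\quad X(V')
\]
are deformation equivalent. The induction hypothesis applies to the last one.
\end{proof}

To compute the Kuranishi space of $X(V)$, we use the infinitesimal form of Horikawa's stability and costability theorems \cite{Hor}. We recall the argument.

\begin{lemma}
\label{horikawa}
Let $f:X\to Y$ be a holomorphic map of compact complex manifolds, and consider
\[
H^q(X,\Theta_X)\xrightarrow{\ df\ }H^q(X,f^*\Theta_Y)\xleftarrow{\ f^*\ }H^q(Y,\Theta_Y).
\]
If $f^*$ is onto for $q=1$ and injective for $q=2$, then $\Def(f)\to\Def(X)$ is smooth. If $df$ has these properties, then $\Def(f)\to\Def(Y)$ is smooth.
\end{lemma}

\begin{proof}
Let $f_A:X_A\to Y_A$ be a deformation, and $A'\to A$ a small extension with kernel $J$. The obstructions to lifting $X_A$ and $Y_A$ have the same image in $H^2(f^*\Theta_Y)\otimes J$. Once liftings of both are chosen, the obstruction to lifting $f_A$ lies in $H^1(f^*\Theta_Y)\otimes J$. Changing the two liftings by classes $\alpha$ and $\beta$ changes it by $\pm(df(\alpha)-f^*\beta)$. Both assertions follow.
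\end{proof}

\begin{proposition}
\label{elliptic}
Let $f:X\to Y$ be a principal bundle with fiber an elliptic curve over a compact complex manifold. Assume that $H^0(\Theta_Y)$, $H^1(\OO_Y)$ and $H^2(\OO_Y)$ are zero. Then $\Def(X)\approx\Def(Y)$.
\end{proposition}

\begin{proof}
We have $f_*\OO_X\simeq R^1f_*\OO_X\simeq\OO_Y$. The Leray spectral sequence gives $H^2(\OO_X)=0$, and an exact sequence
\[
0\to H^1(\Theta_Y)\to H^1(f^*\Theta_Y)\to H^0(\Theta_Y)\to H^2(\Theta_Y)\to H^2(f^*\Theta_Y).
\]
So $f^*$ satisfies the condition of Lemma \ref{horikawa}. So does $df$, because of the sequence $0\to\OO_X\to\Theta_X\to f^*\Theta_Y\to0$ and of the vanishing of $H^2(\OO_X)$. Hence $\Def(X)\approx\Def(f)\approx\Def(Y)$.
\end{proof}

We arrive at the main result of this subsection.

\begin{theorem}
\label{CE}
Let $m\geq n\geq5$. For every singularity $(Z,z)$ over $\Q$, there exists a complex structure on $\Sp^{2n+1}\times\Sp^{2m+1}$ which is deformation equivalent to the Calabi--Eckmann structure, and whose Kuranishi space has the type of $(Z,z)$.
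\end{theorem}

\begin{proof}
Let $W$ be given by Theorem \ref{simple} with $N=m+1$. By Lemma \ref{proj}, the manifold $Y=\PP(W)$ has no non-zero vector field and satisfies $\Def(Y)\approx(Z,z)$. Also $\OO_Y$ has no higher cohomology. So $\Def(X(W))\approx(Z,z)$ by Proposition \ref{elliptic}. By Theorem \ref{simple}(4), Lemma \ref{twist} and Proposition \ref{cancel}, the manifold $X(W)$ is deformation equivalent to $X(\OO^N)$. In particular the two are diffeomorphic.
\end{proof}

\begin{corollary}
The deformation class of $\PP^5\times\PP^9$, and that of the Calabi--Eckmann manifold $\Sp^{11}\times\Sp^{11}$, contain manifolds whose Kuranishi space has any given number of irreducible components. For each $k\geq2$, they also contain manifolds whose Kuranishi space is the product of a smooth germ with $\operatorname{Spec}\C[x]/(x^k)$, hence is nowhere reduced.
\end{corollary}

\section{Deforming sasakian manifolds}
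\label{sasakian}

\subsection{Background}

We refer to \cite{BG} for sasakian geometry. As explained in \cite[\S5]{MN}, a sasakian structure on a compact manifold $M$ amounts to two pieces of data. The first is a transversely holomorphic flow $\F$. The second is a contact form $\eta$ whose Reeb field is tangent to $\F$, and such that $d\eta$ is a transverse K\"ahler form. Accordingly, the local moduli problem has two parts, and we treat them in turn.

Let $\Theta_\F$ be the sheaf of basic holomorphic sections of the normal bundle of $\F$. By \cite{GHS}, the flow has a versal deformation, parametrized by a germ of complex space $\Kur(\F)$ which need not be reduced. Every germ of deformation of $\F$ is induced from it, and its Kodaira--Spencer map identifies the tangent space of $\Kur(\F)$ with $H^1(M,\Theta_\F)$.

We only need regular structures. Let $L$ be an ample line bundle on a projective manifold $Y$, and let $\pi:M\to Y$ be the circle bundle of $L^{-1}$. A metric of positive curvature on $L$ gives a connection form $\eta_0$ such that $d\eta_0$ is the pull-back of a K\"ahler form. This defines a sasakian structure whose flow $\F$ is the fibration $\pi$, and $\Theta_\F=\pi^{-1}\Theta_Y$. We make the following assumptions.

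\begin{hypotheses}\hfill
\begin{description}
\item[(H4)] $H^0(Y,\Theta_Y)=0$.
\item[(H5)] $H^1(Y,\OO_Y)=H^2(Y,\OO_Y)=0$.
\end{description}
\end{hypotheses}

\subsection{Deformations of the Reeb flow}

View the Kuranishi family $(Y_t)$ as a family of complex structures on the smooth manifold $Y$. Pulling it back by $\pi$, we get a deformation $(\F_t)$ of $\F$ parametrized by $\Kur(Y)$. Deformations of fibrations are studied in \cite{GHS}; we prove the case that we need.

\begin{proposition}
\label{flow}
Assume {\rm(H4)}. Then $(\F_t)$ is the versal deformation of $\F$. In particular, $\Kur(\F)\simeq\Kur(Y)$.
\end{proposition}

\begin{proof}
The Leray spectral sequence of the circle bundle gives
\[
0\to H^1(Y,\Theta_Y)\to H^1(M,\Theta_\F)\to H^0(Y,\Theta_Y)\to H^2(Y,\Theta_Y)\to H^2(M,\Theta_\F).
\]
So $\pi^*$ is bijective in degree $1$ and injective in degree $2$. Let $R$ and $R'$ be the local rings of $\Kur(Y)$ and $\Kur(\F)$. The classifying map of $(\F_t)$ is bijective on tangent spaces, so it corresponds to a surjection $R'\to R$.

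Conversely, let $A=R'/\mm^k$ with $k\geq2$. The transverse changes of charts of the versal deformation define a class in the non-abelian cohomology set $H^1(M,\exp(\Theta_\F\otimes\mm_A))$, whose first order part is the Kodaira--Spencer map. By the smoothness criterion, the pull-back map
\[
H^1(Y,\exp(\Theta_Y\otimes\mm_A))\longrightarrow H^1(M,\exp(\Theta_\F\otimes\mm_A))
\]
is onto. So our class comes from a deformation of $Y$ over $A$ whose Kodaira--Spencer map is bijective. This deformation is classified by a surjection $R\to A$. Hence the length of $R/\mm^k$ is at least that of $R'/\mm^k$, for every $k$, and the surjection $R'\to R$ is an isomorphism.
\end{proof}

\subsection{Deformations of the contact form}

By (H5), the line bundle $L$ extends to the Kuranishi family, and its metric extends with positive curvature for $t$ small. We obtain K\"ahler forms $\omega_t$ on $Y_t$, all in the same cohomology class, and connection forms $\eta_t$ on $M$ with $d\eta_t=\pi^*\omega_t$. Hence every $\F_t$ is the Reeb flow of a sasakian structure. The contact form contributes no singularity to the moduli problem, as the next statement shows.

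\begin{proposition}
\label{contact}
Assume {\rm(H5)} and let $t$ be small. Up to a diffeomorphism preserving each leaf, the contact form of a sasakian structure with flow $\F_t$ is
\[
b\,(\eta_t+\pi^*d^cu),
\]
where $b>0$ and $u$ is a function on $Y_t$ with $\omega_t+dd^cu>0$. The number $b$ is unique, and $u$ is unique up to a constant.
\end{proposition}

\begin{proof}
Let $\eta$ be such a form. Then $d\eta=\pi^*\omega$, where $\omega$ is a K\"ahler form on $Y_t$. Let $\xi$ generate the circle action, with $\eta_t(\xi)=1$. By Stokes' theorem, the mean value $b$ of $\eta(\xi)$ on a fiber does not depend on the fiber. So $\eta(\xi)-b=\xi(v)$ for some smooth function $v$. The form $\eta-b\eta_t-dv$ is basic, say equal to $\pi^*\beta$, and $\omega-b\omega_t=d\beta$. As $\omega$ and $\omega_t$ are K\"ahler, $b$ is positive.

By the $dd^c$-lemma, and because $b_1(Y)=0$, the form $\beta$ is the sum of an exact form and of $b\,d^cu$ for some function $u$. After changing $v$ by a basic function, we have
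\[
\eta=b\,(\eta_t+\pi^*d^cu)+dv.
\]
The function $\eta(\xi)=b+\xi(v)$ does not vanish, so it is positive. Hence moving each point $x$ along $\xi$ for the time $v(x)/b$ is a diffeomorphism, and it pulls $b(\eta_t+\pi^*d^cu)$ back to $\eta$. Finally, a diffeomorphism preserving each leaf does not change $\omega=b(\omega_t+dd^cu)$. This form determines $b$, and $u$ up to a constant.
\end{proof}

\subsection{Sasakian structures on a fixed manifold}

We can now state the sasakian form of our result.

\begin{theorem}
\label{sasaki}
Let $m\geq n\geq5$. For every singularity $(Z,z)$ over $\Q$, there exists a regular sasakian structure on $\PP^n\times\Sp^{2m+1}$ whose Reeb flow $\F$ has the following properties.
\begin{enumerate}
\item The versal space $\Kur(\F)$ has the type of $(Z,z)$.
\item Every flow of the versal family is the Reeb flow of a sasakian structure. The sasakian structures with this flow are classified, up to diffeomorphisms preserving each leaf, by a positive number and a K\"ahler potential modulo constants.
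\end{enumerate}
\end{theorem}

\begin{proof}
Let $W$ be given by Theorem \ref{simple} with $N=m+1$. Set $Y=\PP(W)$ and $L=\OO_Y(1)$, which is ample because $W^*$ is. Hypothesis (H4) follows from Theorem \ref{simple}(3) and Lemma \ref{proj}, and (H5) is clear. So (1) and (2) follow from Lemma \ref{proj} and Propositions \ref{flow} and \ref{contact}.

It remains to identify the manifold $M$. The circle bundle of $\OO_Y(-1)$ is the sphere bundle of $W$. By Theorem \ref{simple}(4), there is an isomorphism of smooth complex bundles
\[
W\oplus\OO(c)^r\simeq\OO^N\oplus\OO(-c)^r.
\]
The bundles $\OO(c)$ and $\OO(-c)$ are isomorphic as real bundles, so the real bundle underlying $W$ is stably trivial. Its rank $2N$ is greater than the real dimension of $\PP^n$, so it is trivial. Hence $M$ is diffeomorphic to $\PP^n\times\Sp^{2m+1}$.
\end{proof}

\begin{remark}
Regular Sasaki--Einstein structures behave in the opposite way. Their base $Y$ is a Fano manifold, so $H^2(Y,\Theta_Y)=0$ by the Nakano vanishing theorem, and $\Kur(Y)$ is smooth. In the construction above, ampleness of $W^*$ gives a sasakian structure but imposes no sign on the canonical bundle of $Y$.
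\end{remark}

\end{document}
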